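\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\CKT}{C_{\mathrm{KT}}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Nikod\'ym maximal function with directions of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
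We study the critical exponent $p_\Theta$ of the planar Nikod\'ym maximal operator with directions in $\Theta\subset\mathbb S^1$. If $s:=\qad\Theta>0$ and $\alpha:=\ad\Theta$, we prove that
\[1+s\le p_\Theta\le 1+\max\{s,\tfrac{\alpha}{1+\alpha}\},\]
and that every triple $(s,\alpha,p_\Theta)$ allowed by these inequalities occurs. In particular, $p_\Theta=1+s$ for Ahlfors $s$-regular sets of every dimension, which answers a question of Orponen and Roy. We also show that $p_\Theta$ is not a bi-Lipschitz invariant, so no metric notion of dimension determines it in general.

As an application, for every $p<\infty$ we find a convex domain of positive affine dimension whose Bochner--Riesz means of all positive orders are bounded on $L^p$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Nikod\'ym maximal operator}
By a $\delta$-tube we mean the set of points within distance $\delta/2$ of a unit segment in $\R^2$. Given $\Theta\subset\mathbb S^1$, let
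\[\N_{\Theta;\delta}f(x):=\sup_T\frac1{\Leb(T)}\int_T|f|,\]
where $T$ runs over the $\delta$-tubes centred at $x$ and parallel to a vector of $\Theta$. Following Orponen and Roy \cite{OR}, we write
\[p_\Theta:=\inf\{p\ge1:\|\N_{\Theta;\delta}\|_{L^p\to L^p}\lesssim_\epsilon\delta^{-\epsilon}\text{ for all }\epsilon>0\}.\]
C\'ordoba \cite{Co} proved that $p_\Theta\le2$ for every $\Theta$.

Two dimensions are relevant for improving this. The \emph{Assouad dimension} $\ad\Theta$ is the infimum of the exponents $\alpha$ for which every $R$-ball in $\Theta$ can be covered by $O((R/r)^\alpha)$ balls of radius $r$, for all $0<r<R\le1$. The \emph{quasi-Assouad dimension} $\qad\Theta$ of L\"u and Xi \cite{LX} is defined in the same way, except that for each $\epsilon>0$ the bound is only required when $R\ge r^{1-\epsilon}$, with a constant depending on $\epsilon$. Thus $\qad\le\ad$. Both dimensions are finitely stable and bi-Lipschitz invariant.

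\begin{theorem}[Orponen--Roy \cite{OR}]\label{t:OR}
If $s=\qad\Theta$, then $1+s\le p_\Theta\le\max\{1+s,\frac32\}$.
\end{theorem}

This determines $p_\Theta$ when $s\ge\frac12$. The case $s=0$ is trivial: there are then only $\delta^{-o(1)}$ many $\delta$-separated directions, so $p_\Theta=1$. In the remaining range, Orponen and Roy found a set with $s=\frac13$ and $p_\Theta=\frac32$. They suggested that $p_\Theta\le1+\ad\Theta$ might nevertheless hold, and asked this in particular for Ahlfors regular sets. Our main result gives a stronger bound, which is optimal for every pair of dimensions.

\begin{theorem}\label{t:main}
Let $\Theta\subset\mathbb S^1$, with $s:=\qad\Theta>0$ and $\alpha:=\ad\Theta$. Then
\begin{equation}\label{e:main}
1+s\le p_\Theta\le1+\max\Big\{s,\frac{\alpha}{1+\alpha}\Big\}.
\end{equation}
Conversely, let $0<s\le\alpha\le1$. Then every number in the interval \eqref{e:main} equals $p_\Theta$ for some compact $\Theta$ with $\qad\Theta=s$ and $\ad\Theta=\alpha$.
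\end{theorem}

The lower bound is that of Theorem \ref{t:OR}. We record two immediate consequences.

\begin{corollary}
\textup{(a)} Every $\Theta$ satisfies $p_\Theta\le1+\ad\Theta$. If $\Theta$ is Ahlfors $s$-regular, $s\in[0,1]$, then $p_\Theta=1+s$.

\textup{(b)} For every $s\in(0,\frac12]$, the largest value of $p_\Theta$ among sets with $\qad\Theta=s$ is $\frac32$.
\end{corollary}

When $0<s<\alpha/(1+\alpha)$, one may hope that some third dimension gives a formula for $p_\Theta$. This is not the case.

\begin{theorem}\label{t:bilip}
There are bi-Lipschitz equivalent compact sets $\Theta,\Theta'\subset\mathbb S^1$ with $p_\Theta=\frac32$ and $p_{\Theta'}\le\frac43$.
\end{theorem}

\subsection{An incidence theorem}
The upper bounds above come from an incidence estimate. For $x\in\R$ and $m\in\Z$, put $x_m:=2^{-m}\lfloor2^mx\rfloor$, and for $\Sigma\subset\R$ put $\Sigma_m:=\{x_m:x\in\Sigma\}$. We call $\Sigma$ \emph{almost Sidon} if
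\[\max_x|\{(\vartheta,\vartheta')\in\Sigma_m\times\Sigma_m:\vartheta+\vartheta'=x\}|=2^{o(m)}\qquad\text{as }m\to\infty.\]

Let $\delta=2^{-n}$. A \emph{point} is a pair $(t,y)\in\delta\Z^2$ with $t\in[0,1)$. A \emph{line} is a pair $(\theta,z)\in\delta\Z^2\cap([0,1)\times[-1,1])$, and $\theta$ is its \emph{slope}. They are \emph{incident} if $y=(z+\theta t)_n$. A family $\LL$ of lines is a \emph{Katz--Tao $(\delta,1,\CKT)$-set} if each dyadic square of side $2^{-j}$, $0\le j\le n$, contains at most $\CKT2^{n-j}$ of its elements. We write $P_r(\LL)$ for the set of points incident to at least $r$ lines of $\LL$.

\begin{theorem}\label{t:inc}
Let $\Sigma\subset[0,1)$. Suppose that either $\alpha=\ad\Sigma$, or $\alpha=\frac12$ and $\Sigma$ is almost Sidon. Let $\gamma>0$ satisfy $\gamma\ge\max\{\qad\Sigma,\alpha/(1+\alpha)\}$. Then every Katz--Tao $(\delta,1,\CKT)$-set $\LL$ with slopes in $\Sigma_n$ satisfies
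\begin{equation}\label{e:inc}
|P_r(\LL)|\lesssim_{\Sigma,\gamma,\epsilon}\delta^{-\epsilon}\,\CKT^{1/\gamma}\,\frac{\delta^{-1}|\LL|}{r^{1+1/\gamma}},\qquad r\ge1,\ \epsilon>0.
\end{equation}
\end{theorem}

For $\gamma\ge\frac12$, this was proved in \cite{OR} using the two-ends Furstenberg theorem of Wang and Wu \cite{WW}. Our proof uses no Furstenberg set estimate. Its starting point is that if $t$ branches at scale $2^{-a}$ and $\theta$ branches at scale $2^{-b}$, then the intercepts are nearly invariant under a translation $(t-t')(\theta-\theta')$ of size about $2^{-a-b}$. Hence the intercepts are equidistributed along the \emph{sumset} of the two sets of branching scales, and Mann's theorem bounds the size of this sumset. The Assouad dimension enters because it forces $\theta$ to spread its entropy over many scales.

\begin{remark}
The closest recent work is that of Orponen--Shmerkin \cite{OS2} and Cohen--Shmerkin--Wang--Zakharov \cite{CSWZ}. They prove optimal Furstenberg estimates when the slopes through each point are \emph{spread-out}, which roughly means that they branch at almost all scales, and they deduce Marstrand's theorem for Ahlfors regular measures of directions. In Theorem \ref{t:inc}, the slopes through a point may form an arbitrary subset of $\Sigma_n$, so they need not be spread-out even when $\Sigma$ is Ahlfors regular. We do not use the results of \cite{OS2,CSWZ}.

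Several ideas are borrowed. Obtaining invariance from a commutator of two nearly independent moves is the mechanism of the high entropy method of Einsiedler and Katok \cite{EK}. The dichotomy between branching and uniform scales is that of Hochman's inverse theorem \cite{Ho}. Multi-parameter branching functions of point-line pairs were introduced by Cohen, Pohoata and Zakharov \cite{CPZ}. Our examples adapt a construction of Orponen and Ren \cite{ORen}.
\end{remark}

\begin{remark}
We do not know whether the loss $\delta^{-\epsilon}$ can be made logarithmic. Also, unlike the incidence theorem of \cite{OR}, Theorem \ref{t:inc} does not track the dependence on the regularity constant of $\Sigma$.
\end{remark}

\subsection{Application to Bochner--Riesz means}
Let $\Omega\subset\R^2$ be a bounded open convex set containing the origin, with Minkowski functional $\rho$. Let $p_\Omega$ be the supremum of those $p$ for which $(1-\rho)_+^a$ is an $L^p$ multiplier for all $a>0$. The \emph{affine dimension} of $\Omega$ is $\kappa_\Omega:=\limsup_{\delta\to0}\log N(\delta)/\log\delta^{-1}$, where $N(\delta)$ is the least number of $\delta$-neighbourhoods of supporting lines that cover $\partial\Omega$. Seeger and Ziesler \cite{SZ} showed that $p_\Omega\ge4$ always, and \cite{OR} contains a domain with $\kappa_\Omega=\frac16$ and $p_\Omega\ge6$.

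\begin{theorem}\label{t:BR}
For every integer $m\ge2$ and every $\kappa\in(0,\frac1{2m})$, there is a convex domain with $\kappa_\Omega=\kappa$ and $p_\Omega\ge2m$.
\end{theorem}

\subsection{Paper outline}
Section \ref{s:abc} proves a sum-product theorem for entropy. In Section \ref{s:inc} we deduce Theorem \ref{t:inc} from it by a minimum principle. Theorems \ref{t:main} and \ref{t:bilip} are proved in Section \ref{s:max}, and Theorem \ref{t:BR} in Section \ref{s:BR}.

\subsection{Notation}
Logarithms are to base $2$. We write $H$ for Shannon entropy, $I$ for mutual information, and $\|\cdot\|$ for the $L^1$ or total variation norm. For a finitely valued random variable $Y$, the random variable $\iota(Y)$ equals $-\log\mathbb P(Y=x)$ on the event $\{Y=x\}$. Thus $H(Y)=\E\,\iota(Y)$. We use two elementary facts.
\begin{itemize}
\item[(E1)] If $Y$ takes at most $M$ values, then $\E(\iota(Y)-\log M)_+\le2$.
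\item[(E2)] For real $Y$ and $k\ge0$, the quantity $H(Y_c\mid Y_{c-k})=H(Y_c)-H(Y_{c-k})$ changes by $O(1)$ if we add to $Y$ a constant and a random error of size $O(2^{-c})$.
\end{itemize}
A set $\Sigma\subset\R$ is \emph{$(\alpha,C_0)$-regular} if, for all $j,k\ge0$, it meets at most $C_02^{\alpha k}$ dyadic intervals of length $2^{-j-k}$ inside any dyadic interval of length $2^{-j}$. Every set is $(1,1)$-regular.

\section{The sum-product theorem}\label{s:abc}
For $\alpha=1$, the following is an entropy form of the $ABC$ theorem of Orponen and Shmerkin \cite{OS1}. The new feature is the factor $1/\alpha$.

\begin{theorem}\label{t:abc}
Given $\alpha,\tau,\sigma,\eta>0$ and $C_0\ge1$, there is $\epsilon>0$ such that the following holds for large $n$. Let $t,\theta,z,y$ be finitely valued random variables in $2^{-n}\Z$, with $t,\theta\in[-1,1)$ and $|y-z-\theta t|\le C_02^{-n}$. Assume:
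\begin{itemize}
\item[(i)] $\theta$ takes values in an $(\alpha,C_0)$-regular set;
\item[(ii)] with probability at least $1-\epsilon$, we have $\iota(t_m)\ge\tau m-\epsilon n$ and $\iota(\theta_m)\ge\sigma m-\epsilon n$ for all $0\le m\le n$;
\item[(iii)] $I(t;\theta,z)\le\epsilon n$ and $I(\theta;t,y)\le\epsilon n$.
\end{itemize}
Then $H(y\mid t)\ge(\min\{1,\tau+\sigma/\alpha\}-\eta)n$.
\end{theorem}

\subsection{Two lemmas}
Fix an integer $K\ge2$. A probability measure is \emph{$K$-diffuse} if it gives mass at most $1-1/K$ to every closed interval of length $2^{-K}$.

\begin{lemma}\label{l:comm}
Let $T,S\in[0,1)$ and $U,V\in\R$ be finitely valued random variables with $|V-U-ST|\le\kappa$. Let $\mu,\nu$ be finitely supported $K$-diffuse measures on $[0,1)$ such that
\[\|\law(T,S,U)-\mu\times\law(S,U)\|\le\kappa,\qquad\|\law(S,T,V)-\nu\times\law(T,V)\|\le\kappa.\]
Then $H(V_0\mid V_{-3K})\ge3K-O(1)-O_K(\kappa)$.
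\end{lemma}

\begin{proof}
We may assume $\kappa\le1$. Let $Z$ be uniform on $[0,1]$ and independent of everything else. Let $g_s$ be the density of $U+Z$ given $S=s$, and $h_x$ the density of $V+Z$ given $T=x$. If the conditioning event is empty, use $\mathbf 1_{[0,1]}$. Write $\mathsf T_wf:=f(\cdot-w)$.

The laws of $T$ and $S$ are within $\kappa$ of $\mu$ and $\nu$. So the law of $(T,S,U+Z)$ is within $2\kappa$ of $\mu(x)\nu(s)g_s$, and that of $(T,S,V+Z)$ is within $2\kappa$ of $\mu(x)\nu(s)h_x$. Moreover, the laws of $(T,S,V+Z)$ and $(T,S,U+ST+Z)$ are within $2\kappa$ of each other. Hence, for independent $x,x'\sim\mu$ and $s,s'\sim\nu$,
\[\E\|\mathsf T_{xs}g_s-h_x\|\le6\kappa.\]
Comparing $s$ with $s'$ gives $\E\|\mathsf T_{x(s-s')}g_s-g_{s'}\|\le12\kappa$. Comparing $x$ with $x'$ then gives
\[\E\|\mathsf T_{(x-x')(s-s')}g_s-g_s\|\le24\kappa.\]
For each fixed $s$, diffuseness shows that $|(x-x')(s-s')|\ge4^{-K-1}$ with probability at least $K^{-2}$. So there are numbers $w_s\in[4^{-K-1},1]$ with $\sum_s\nu(s)\|\mathsf T_{w_s}g_s-g_s\|\le24K^2\kappa$.

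Put $M_s:=\lceil2^{3K}/w_s\rceil=O_K(1)$ and
\[\bar g:=\sum_s\nu(s)\frac1{M_s}\sum_{0\le j<M_s}\mathsf T_{jw_s}g_s.\]
The density $g$ of $U+Z$ satisfies $\|g-\bar g\|=O_K(\kappa)$.

For a density $f$, let $\HH(f):=H(Y_0\mid Y_{-3K})$, where $Y$ has density $f$. This functional is concave and takes values in $[0,3K]$. On a mixture of two densities it exceeds the average of its two values by at most $1$. Writing $g$ and $\bar g$ as mixtures with the common part $\min\{g,\bar g\}$, we get
\[\HH(g)\ge\HH(\bar g)-1-3K\|g-\bar g\|.\]
Finally, $\bar g$ is a mixture of translates of the densities $M_s^{-1}\sum_{j<M_s}\mathbf 1_{[jw_s,jw_s+1]}$. Each of these is bounded by $2^{1-3K}$ and supported on an interval of length $2^{3K}+1$. Hence $\HH(\bar g)\ge3K-3$. Since $V=U+Z+O(1)$, the lemma follows from (E2).
\end{proof}

The second lemma combines two known theorems.

\emph{Mann's theorem} \cite{Ma}. For $A\subset\Z_{\ge0}$, let $d(A):=\inf_{m\ge1}|A\cap[1,m]|/m$. If $0\in A\cap B$, then $d(A+B)\ge\min\{1,d(A)+d(B)\}$.

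\emph{Green's removal lemma} \cite{Gr}. For every $\xi>0$ there is $\zeta>0$ with the following property. If $A,B,C$ are subsets of a finite abelian group $G$, and $a+b=c$ has at most $\zeta|G|^2$ solutions in $A\times B\times C$, then all solutions can be destroyed by deleting at most $\xi|G|$ elements from each set.

\begin{lemma}\label{l:mann}
Given $\tau,\beta,\eta>0$, there is $\zeta>0$ such that the following holds for large $N$. Let $A,B,C\subset\{0,\dots,N-1\}$ satisfy
\begin{equation}\label{e:AB}
|A\cap[0,m)|\ge\tau m-\zeta N,\qquad|B\cap[0,m)|\ge\beta m-\zeta N,\qquad0\le m\le N.
\end{equation}
Suppose that at most $\zeta N^2$ pairs $(i,j)\in A\times B$ have $i+j\in C+\{1,2,3\}$. Then $N-|C|\ge(\min\{1,\tau+\beta\}-\eta)N$.
\end{lemma}

\begin{proof}
Let $\xi>0$ be small in terms of $\tau,\beta,\eta$. Apply the removal lemma in $\Z/4N\Z$ to $A$, $B$ and $C+\{1,2,3\}$. If $\zeta$ is small enough, we obtain $A'\subset A$, $B'\subset B$ and $C'\subset C$ with the following properties: $A'$ and $B'$ satisfy \eqref{e:AB} with $\xi^2$ in place of $\zeta$, we have $|C\setminus C'|\le\xi N$, and $A'+B'$ is disjoint from $C'+\{1,2,3\}$.

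Let $i_0$ minimise $|A'\cap[0,m)|-(\tau-\xi)m$ over $0\le m\le N$. The minimum is at most $0$, so $i_0\le\xi N$. By minimality, $|A'\cap[i_0,i_0+m)|\ge(\tau-\xi)m$ for all $m\le N-i_0$; in particular $i_0\in A'$. Choose $j_0$ for $B'$ in the same way, and put $N':=N-i_0-j_0$.

Let $A^+$ consist of $0$, the integers $x\in[1,N']$ with $i_0+x-1\in A'$, and all integers larger than $N'$. Define $B^+$ likewise. Then $d(A^+)\ge\tau-\xi$ and $d(B^+)\ge\beta-\xi$. By Mann's theorem, $A^++B^+$ contains at least $\min\{1,\tau+\beta-2\xi\}N'$ integers $x\in[1,N']$. For each of them,
\[i_0+j_0+x\in A'+B'+\{0,1,2\},\]
and therefore $i_0+j_0+x-3\notin C'$. All but at most two of the numbers $i_0+j_0+x-3$ lie in $[0,N)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:abc}}
It suffices to prove the bound with $O(\eta)$ in place of $\eta$. Let $\zeta$ be given by Lemma \ref{l:mann} for $\beta=\sigma/\alpha$. We choose, in this order, a large integer $K$, a large multiple $L$ of $K$ with $2^L\ge C_0$, a small $\epsilon$, and a large $n$. Put $N:=\lfloor(n-L)/K\rfloor-2$, so that $n\le2NK$.

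\medskip\noindent\emph{Step 1: the branching scales.}
For $0\le i<N$, let $\mu_i$ be the conditional law of $2^{iK}(t_{iK+L}-t_{iK})$ given $t_{iK}$. Let $A$ be the random set of those $i$ for which $\mu_i$ is $K$-diffuse. The event $\{i\in A\}$ is determined by $t_{iK}$. Define $\nu_j$ and $B$ in the same way from $\theta$.

Condition on $t_{iK}$, and consider $\iota_i:=\iota(t_{(i+1)K})-\iota(t_{iK})$. If $i\notin A$, then two of the $2^K$ possible values of $t_{(i+1)K}$ carry mass at least $1-1/K$, so $\iota_i$ has conditional mean at most $3$. If $i\in A$, then $(\iota_i-K)_+$ has conditional mean at most $2$, by (E1). The same reasoning applies to $\theta$, with $\alpha K+\log C_0$ in place of $K$, by (i).

Summing over $i$, we find a random variable $e\ge0$ with $\E e\lesssim_{C_0}N$ such that
\[\iota(t_{mK})\le K|A\cap[0,m)|+e,\qquad\iota(\theta_{mK})\le\alpha K|B\cap[0,m)|+e,\qquad0\le m\le N.\]
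By (ii) and Markov's inequality, \eqref{e:AB} holds with probability at least $1-2\eta$, provided that $K$ is large and $\epsilon$ is small.

\medskip\noindent\emph{Step 2: equidistribution at the sum of two scales.}
For $k\in\Z$, let $D_k\ge0$ be $K$ minus the value of $H(z_{(k+1)K}\mid z_{kK})$ under the conditional law of $z$ given $(t,\theta)$. Thus $D_k$ is a function of $(t,\theta)$.

Fix $0\le i,j<N$ with $i+j\le N+2$. Write $a:=iK$, $b:=jK$ and $c:=a+b\le n-L$, and let $v:=y-\theta_bt$. Put
\begin{align*}
I_1&:=I(t_{a+L};\theta,z\mid t_a),&I_2&:=I(\theta_{b+L};t,y\mid\theta_b),\\
I_3&:=I(\theta;v_c\mid v_{c-3K},t_a,\theta_b),&I_4&:=I(t;z_c\mid z_{c-3K},t_a,\theta).
\end{align*}
We claim that
\begin{equation}\label{e:key}
\E\big[\mathbf 1_{\{i\in A,\,j\in B\}}(D_{i+j-3}+D_{i+j-2}+D_{i+j-1})\big]\le O(1)+O_{K,C_0}\big(\sqrt{I_1}+\sqrt{I_2}+2^{-L}\big)+I_3+I_4,
\end{equation}
where the $O(1)$ is absolute.

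Condition on a value $w$ of $(t_a,\theta_b)$ for which $i\in A$ and $j\in B$. Set
\[T:=2^a(t_{a+L}-t_a),\quad S:=2^b(\theta_{b+L}-\theta_b),\quad U:=2^c(z+\theta t_a),\quad V:=2^c(v+\theta_bt_a).\]
We have
\[V-U=2^c(y-z-\theta t)+2^c(\theta-\theta_b)(t-t_a),\]
so $|V-U-ST|\le(C_0+2)2^{-L}$. Given $w$, the pair $(S,U)$ is a function of $(\theta,z)$, and $(T,V)$ is a function of $(t,y)$.

The Kullback--Leibler divergence of $\law(T,\theta,z\mid w)$ from $\mu_i\times\law(\theta,z\mid w)$ has mean $I_1$, when averaged over all values $w$. The analogous divergence for $S$ and $\nu_j$ has mean $I_2$. By Pinsker's inequality, Lemma \ref{l:comm} applies with a number $\kappa_w$ whose mean is $O_{C_0}(\sqrt{I_1}+\sqrt{I_2}+2^{-L})$. With (E2), it gives
\[H(v_c\mid v_{c-3K};\,w)\ge3K-O(1)-O_K(\kappa_w).\]

We now add conditioning in two stages. Conditioning on all of $\theta$ lowers the left side by a non-negative amount, whose mean over all $w$ is $I_3$. Once $t_a$ and $\theta$ are fixed,
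\[v=z+(\theta-\theta_b)t_a+O(2^{-c}),\]
so (E2) lets us replace $v$ by $z$. Conditioning further on $t$ costs a non-negative amount of mean $I_4$. This proves \eqref{e:key}.

\medskip\noindent\emph{Step 3: summing the errors.}
By the chain rule and (iii), both $\sum_iI_1$ and $\sum_jI_2$ are at most $(L/K)\epsilon n$.

For fixed $j$, the variables $G_i:=(\theta_b,t_{iK},v_{(i+j)K})$ generate an increasing filtration, and they are functions of $(\theta_b,t,y)$. Since $I_3\le I(\theta;G_i\mid G_{i-3})$, we get
\[\sum_iI_3\le3I(\theta;t,y\mid\theta_b)\le3\epsilon n.\]
Likewise $I_4\le I(t;z_c\mid z_{c-3K},\theta)$, so $\sum_iI_4\le3I(t;z\mid\theta)\le3\epsilon n$.

Therefore, if $L$ is large and $\epsilon$ is small, the right sides of \eqref{e:key} add up to $O(N^2)$, with an absolute constant.

Let $C:=\{0\le k<N:D_k\ge\eta K\}$. The expected number of pairs $(i,j)\in A\times B$ with $i+j\in C+\{1,2,3\}$ is then $O(N^2/(\eta K))$. For large $K$, this number is at most $\zeta N^2$ with probability at least $1-\eta$. So Lemma \ref{l:mann} applies with probability at least $1-3\eta$, and
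\[H(z\mid t,\theta)\ge(1-\eta)K\,\E(N-|C|)\ge(\min\{1,\tau+\sigma/\alpha\}-O(\eta))n.\]
Since $H(y\mid t)\ge H(y\mid t,\theta)\ge H(z\mid t,\theta)-O_{C_0}(1)$, the proof is complete.\qed

\subsection{A variant for Sidon sets}
The next statement is needed only for Theorem \ref{t:bilip}. Its proof uses conditionally independent trials, as in Tao's entropy version of the Balog--Szemer\'edi--Gowers theorem \cite{Ta}.

\begin{prop}\label{p:sidon}
For $t,\theta\in[0,1)$, Theorem \ref{t:abc} holds with $\alpha=\frac12$ if \textup{(i)} is replaced by the following condition: for each $0\le m\le n$, every real number has at most $2^{\epsilon n}$ representations as a sum of two possible values of $\theta_m$.
\end{prop}

\begin{proof}
Let $(\bar t,\bar y)$ be a copy of $(t,y)$, conditionally independent of it given $(\theta,z)$. Then let $(\theta',z',\bar y')$ be a copy of $(\theta,z,\bar y)$, conditionally independent of it given $(\bar t,t,y)$. Both $(\bar t,\bar y)$ and $(\bar t,\bar y')$ have the law of $(t,y)$, and
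\[|\bar y'-\bar y-(\theta-\theta')(t-\bar t)|\le4C_02^{-n}.\]
We will apply Theorem \ref{t:abc}, with parameters $(1,\tau,2\sigma)$ in place of $(\alpha,\tau,\sigma)$, to the quadruple
\begin{equation}\label{e:quad}
(t-\bar t,\ \theta-\theta',\ \bar y,\ \bar y')
\end{equation}
conditioned on $\bar t$.

Write $h:=H(y\mid t)$. By (iii), $H(\bar t,t,\theta,y)\ge2H(t)+H(\theta)+h-2\epsilon n$. Also $H(\bar t,t,y)\le2H(t)+h$. Therefore
\[H(\bar t,t,\theta,\theta',y)=2H(\bar t,t,\theta,y)-H(\bar t,t,y)\ge2H(t)+2H(\theta)+h-4\epsilon n.\]
On the left, $y$ may be replaced by $\bar y$ or $\bar y'$ at a cost $O_{C_0}(1)$. So the entropies of the four variables $(\bar t,\bar y),t,\theta,\theta'$ add up to at most their joint entropy plus $5\epsilon n$, and the same holds with $\bar y'$.

This has two consequences. First, the two mutual informations in (iii) for \eqref{e:quad}, conditioned on $\bar t$, are at most $5\epsilon n$. Second, the law of $(\bar t,t,\theta,\theta')$ has divergence at most $5\epsilon n$ from the product $\mathbb Q$ of its marginals. Hence every event $E$ in these four variables satisfies
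\begin{equation}\label{e:transfer}
\mathbb P(E)\log(1/\mathbb Q(E))\le5\epsilon n+1.
\end{equation}

It remains to check (ii). Let $\xi>0$ be small, let $\epsilon\le\xi^4$, and fix $m$. Given $\bar t$, call a dyadic $2^{-m}$-interval \emph{heavy} if it contains $\theta-\theta'$ with conditional probability greater than $2^{\xi n-2\sigma m}$. There are at most $2^{2\sigma m-\xi n}$ heavy intervals.

Let $\mu$ be the law of $\theta_m$, restricted to its atoms of mass at most $2^{\epsilon n-\sigma m}$, and let $\check\mu$ be its reflection. By the hypothesis and Cauchy--Schwarz,
\[\|\mu*\check\mu\|_{\ell^2}^2=\|\mu*\mu\|_{\ell^2}^2\le2^{\epsilon n}\|\mu\|_{\ell^2}^4\le2^{3\epsilon n-2\sigma m}.\]
Let $E$ be the event that $\theta_m$ and $\theta'_m$ are atoms of $\mu$ and $\theta-\theta'$ lies in a heavy interval. Another application of Cauchy--Schwarz gives $\mathbb Q(E)\lesssim2^{(3\epsilon-\xi)n/2}$. By \eqref{e:transfer} and (ii), $\theta-\theta'$ lies in a heavy interval with probability $O(\epsilon/\xi)$.

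The same conclusion holds for $t-\bar t$, with the threshold $2^{\xi n-\tau m}$. In this case the corresponding event has $\mathbb Q$-probability $O(2^{(\epsilon-\xi)n})$, directly by counting.

Take a union bound over the multiples $m$ of $\lceil\xi n\rceil$, and use the monotonicity of information in $m$. By Markov's inequality, outside a set of $\bar t$ of probability $O(\xi)$, the quadruple \eqref{e:quad} satisfies (ii) and (iii) with $O_{\tau,\sigma}(\xi)$ in place of $\epsilon$. For small $\xi$, Theorem \ref{t:abc} gives
\[h=H(\bar y'\mid\bar t)\ge H(\bar y'\mid t,\bar t)\ge(\min\{1,\tau+2\sigma\}-O(\eta))n.\qedhere\]
\end{proof}

\section{The incidence theorem}\label{s:inc}
Suppose that Theorem \ref{t:inc} fails. Then there are $\epsilon_0>0$ and a sequence $n\to\infty$ along which some $\LL$, $\CKT$ and integers $r\ge1$ satisfy
\begin{equation}\label{e:counter}
|P_r(\LL)|>2^{\epsilon_0n}\,\CKT^{1/\gamma}\,2^n|\LL|\,r^{-1-1/\gamma}.
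\end{equation}
We may assume that $1\le\CKT\le2^n$ and, passing to a subsequence, that $n^{-1}\log\CKT\to k$. Write $s:=\qad\Sigma$.

\subsection{The branching function}
Select exactly $r$ incident lines at each point of $P_r(\LL)$. Let $\mathcal I$ be the resulting set of $r|P_r(\LL)|$ incidences, recorded as triples $(t,\theta,z)$. Abbreviate $x[a]:=x_{\lfloor an\rfloor}$. For $(a,b,c)$ in $\Delta:=\{(a,b,c)\in[0,1]^3:c\le a+b\}$, define on $\mathcal I$ the function
\[X(a,b,c):=\big(t[a],\ \theta[b],\ (z+\theta\,t[a])[c]\big).\]
Thus $X(0,1,1)$ records the line, $X(1,0,1)$ the point, and $X(1,1,1)$ the incidence.

Write $Y\preceq Y'$ if each value of $Y'$ is compatible with $O(1)$ values of $Y$, and $Y\simeq Y'$ if also $Y'\preceq Y$. For $a\le a'$ we have
\begin{equation}\label{e:shear}
z+\theta\,t[a']=z+\theta\,t[a]+\theta[b]\,(t[a']-t[a])+O(2^{-(a+b)n}).
\end{equation}
Hence, whenever $(a,b,c)\le(a',b',c')$ coordinatewise in $\Delta$,
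\begin{equation}\label{e:nest}
X(a,b,c)\preceq X(a',b',c'),\qquad X(a',b',c)\simeq\big(X(a,b,c),t[a'],\theta[b']\big).
\end{equation}

We next make these partitions uniform. Let $M:=\lfloor n^{1/4}\rfloor$. For each $u\in\Delta\cap M^{-1}\Z^3$, sort the incidences into $O(n)$ classes, according to the dyadic size of their $X(u)$-fibre in $\mathcal I$. Some $\mathcal I'\subset\mathcal I$ lies in a single class for every such $u$, and satisfies
\[\log(|\mathcal I|/|\mathcal I'|)=O(M^3\log n)=o(n).\]
From now on, $(t,\theta,z)$ is uniformly distributed on $\mathcal I'$.

If the fibres in the chosen class for $u$ have size in $[N_u,2N_u)$, then $H(X(u))\le\log(|\mathcal I|/N_u)$, while $\iota(X(u))\ge\log(|\mathcal I'|/2N_u)$ everywhere. It follows that
\[\E|\iota(X(u))-H(X(u))|=o(n).\]
This extends to all $u\in\Delta$. Indeed, rounding $u$ up to the grid changes $\iota(X(u))$ by $O(n/M)$ in $L^1$, by \eqref{e:nest}.

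By \eqref{e:nest} and the Arzel\`a--Ascoli argument, $n^{-1}H(X(\cdot))$ converges along a subsequence to a function $F$ on $\Delta$. It has the following properties.
\begin{itemize}
\item[(F1)] $n^{-1}\iota(X(u))\to F(u)$ in $L^1$, for every $u\in\Delta$.
\item[(F2)] $F$ is non-decreasing and $1$-Lipschitz in each variable, and $s$-Lipschitz in $b$.
\item[(F3)] For $a\le a'$, the increment $F(a',b,c)-F(a,b,c)$ is non-increasing in $b$ and $c$. For $b\le b'$, the increment $F(a,b',c)-F(a,b,c)$ is non-increasing in $a$ and $c$.
\item[(F4)] $F(0,1,1)-F(0,b,b)\le k+1-b$ for $b\in[0,1]$.
\end{itemize}
The last part of (F2) is the definition of $\qad$. Property (F3) holds because the increments are the limits of $n^{-1}H(t[a']\mid X(a,b,c))$ and $n^{-1}H(\theta[b']\mid X(a,b,c))$, and conditioning reduces entropy. Property (F4) is the Katz--Tao condition.

\subsection{A minimum principle}
For $a,b\ge0$ with $a+b\le1$, define
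\[g(a):=F(a,1,1)-F(0,1,1),\qquad\Psi(a,b):=F(a,b,a+b)-g(a)-a-b,\qquad m(a):=\min_{0\le b\le1-a}\Psi(a,b).\]
All three functions are Lipschitz, $\Psi$ is $2$-Lipschitz in each variable, and $0\le g'\le1$. By (F3),
\begin{equation}\label{e:g}
F(a',b,c)-F(a,b,c)\ge g(a')-g(a),\qquad a\le a'.
\end{equation}

\begin{claim}\label{c:main}
For almost every $a\in(0,1)$, we have $-m'(a)\le\gamma(1-g'(a))$.
\end{claim}

Let us first see that the claim contradicts \eqref{e:counter}. By (F4), $m(0)\ge F(0,1,1)-1-k$. Also $m(1)=F(1,0,1)-g(1)-1$. Integrating the claim, we get
\[F(1,1,1)-F(1,0,1)\le k+m(0)-m(1)\le k+\gamma(1-g(1)).\]
On the other hand,
\[H(X(1,1,1))=\log(r|P_r(\LL)|)-o(n),\quad H(X(1,0,1))\le\log|P_r(\LL)|,\quad H(X(0,1,1))\le\log|\LL|.\]
Therefore
\[\log r\le\log\CKT+\gamma\Big(n-\log\frac{r|P_r(\LL)|}{|\LL|}\Big)+o(n),\]
which is incompatible with \eqref{e:counter}. So Theorem \ref{t:inc} follows from the claim.

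\begin{proof}[Proof of Claim \ref{c:main}]
Let $a_0\in(0,1)$ be a Lebesgue point of $g'$ at which $m$ is differentiable. Put $\lambda:=-m'(a_0)$ and $\tau:=g'(a_0)$. We may assume $\lambda>0$. Choose $b_0$ with $\Psi(a_0,b_0)=m(a_0)$, and put $c_0:=a_0+b_0$. As $x\searrow0$,
\begin{equation}\label{e:min}
\Psi(a_0-x,b)\ge\Psi(a_0,b_0)+\lambda x-o(x),\qquad\text{uniformly in }b.
\end{equation}
Let $\chi(b):=F(a_0,b,c_0)$ for $b\ge b_0$. By \eqref{e:g} and \eqref{e:min},
\begin{equation}\label{e:chi}
\chi(b_0+x)-\chi(b_0)\ge\Psi(a_0-x,b_0+x)-\Psi(a_0,b_0)\ge\lambda x-o(x).
\end{equation}
So (F2) gives $\lambda\le s\le\gamma$, and in particular $\alpha>0$. This proves the claim if $\tau=0$. From now on $\tau>0$.

\medskip\noindent\emph{Step 1: choosing a window of scales.}
Fix $0<\eta<\min\{\tau,\lambda\}/10$. If $\alpha=\ad\Sigma$, choose $C_0\ge3$ such that $\Sigma$ is $(\alpha+\eta,C_0)$-regular, and let $\epsilon$ be given by Theorem \ref{t:abc} for the parameters $(\alpha+\eta,\tau-2\eta,\lambda-2\eta,\eta)$. In the almost Sidon case, take $C_0=3$ and use Proposition \ref{p:sidon} instead. Let $N\ge32/(\epsilon\eta^2)$ be an integer.

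Choose $R\in(0,a_0)$ so small that
\begin{equation}\label{e:R}
\Psi(a_0-R,b)\ge\Psi(a_0,b_0)+(\lambda-\eta)R\qquad\text{for all }b,
\end{equation}
and such that $g'>\tau-\eta$ on $[a_0-R,a_0]$ outside a set of measure $\eta R/8$. Put $\rho:=\eta R/8$ and $J:=[a_0-R,a_0-2\rho]$.

By \eqref{e:chi}, there are distinct points $b_1,\dots,b_N\in(b_0,b_0+\rho)$ with $\chi'(b_i)>\lambda-\eta$. Choose $0<h\le\epsilon\eta^2R/64$ so small that the intervals $[b_i,b_i+h]$ are disjoint and contained in $(b_0,b_0+\rho)$, and such that
\begin{align}
\chi(b_i+x)-\chi(b_i)&\ge(\lambda-2\eta)x,&&0\le x\le h,\label{e:Fr1}\\
g(a+x)-g(a)&\ge(\tau-2\eta)x,&&0\le x\le h.\label{e:Fr2}
\end{align}
Here \eqref{e:Fr1} is to hold for all $i$, and \eqref{e:Fr2} for all $a\in J$ outside a set of measure $\eta R/4$.

Pick $a\in J$ and $b\in\{b_1,\dots,b_N\}$ uniformly and independently. Then $a+h\le a_0$ and $a+b+h\le c_0$, and \eqref{e:Fr2} fails with probability at most $\eta/2$. Define
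\[\phi(a,b):=F(a+h,b,a+b)-F(a,b,a+b),\qquad\psi(a,b):=F(a,b+h,a+b)-F(a,b,a+b).\]
Both take values in $[0,h]$. By (F3), $\phi$ is non-increasing in $b$ and $\psi$ is non-increasing in $a$. Telescoping gives
\[\E[\phi(a,b)-\phi(a,b+h)]\le h/N,\qquad\E[\psi(a,b)-\psi(a+h,b)]\le2h^2/R.\]
So, with probability at least $1-\eta/4$,
\begin{equation}\label{e:indep}
\phi(a,b)-\phi(a,b+h)\le\epsilon\eta h/4\qquad\text{and}\qquad\psi(a,b)-\psi(a+h,b)\le\epsilon\eta h/4.
\end{equation}

Next, let $D:=\Psi(a,b)-\Psi(a+h,b)$. By \eqref{e:g},
\begin{equation}\label{e:D}
D\le h-\big[F(a+h,b,a+b+h)-F(a+h,b,a+b)\big]\le h.
\end{equation}
For fixed $b$, \eqref{e:R} and the Lipschitz bound on $\Psi$ give
\[\int_JD\,da=\int_0^h\big[\Psi(a_0-R+x,b)-\Psi(a_0-2\rho+x,b)\big]\,dx\ge h\big((\lambda-\eta)R-8\rho\big).\]
Thus $\E D\ge(\lambda-2\eta)h$. Since $D\le h$, we have $D\ge(\lambda-3\eta)h$ with probability at least $\eta$. We may therefore fix $(a,b)$ for which this inequality, \eqref{e:Fr2} and \eqref{e:indep} all hold.

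\medskip\noindent\emph{Step 2: rescaling the window.}
Let $W:=X(a,b,a+b)$ and $n':=\lfloor hn\rfloor$. Put
\[\tilde t:=2^{\lfloor an\rfloor}(t-t[a]),\qquad\tilde\theta:=2^{\lfloor bn\rfloor}(\theta-\theta[b]),\qquad\tilde z:=2^{\lfloor an\rfloor+\lfloor bn\rfloor}(z+\theta\,t[a]),\qquad\tilde y:=\tilde z+\tilde\theta\tilde t.\]
Let $t',\theta',z',y'$ be the truncations of these variables to $2^{-n'}\Z$. Then $t',\theta'\in[0,1)$ and $|y'-z'-\theta't'|\le3\cdot2^{-n'}$. By \eqref{e:nest} and the computation in \eqref{e:shear},
\begin{equation}\label{e:dict}
(W,\theta',z')\simeq X(a,b+h,a+b+h),\qquad(W,t',y')\simeq X(a+h,b,a+b+h).
\end{equation}
We check the hypotheses of Theorem \ref{t:abc}, with $n'$ in place of $n$, for the law of $(t',\theta',z',y')$ conditioned on a value of $W$.

(i) Regularity is preserved by dyadic rescaling and by truncation. In the almost Sidon case, the number of representations is $2^{o(n)}\le2^{\epsilon n'}$.

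(ii) Fix $x\in[0,h]$. By (F1) and \eqref{e:nest}, $n^{-1}$ times the information of $t'_{\lfloor xn\rfloor}$ given $W$ converges in probability to $F(a+x,b,a+b)-F(a,b,a+b)$. This is at least $(\tau-2\eta)x$, by \eqref{e:g} and \eqref{e:Fr2}. For $\theta'$, the corresponding limit is
\[F(a,b+x,a+b)-F(a,b,a+b)\ge\chi(b+x)-\chi(b)\ge(\lambda-2\eta)x,\]
by (F3) and \eqref{e:Fr1}. By monotonicity, the convergence is uniform in $x$. So (ii) holds outside a set of values of $W$ of probability $o(1)$.

(iii) By \eqref{e:dict}, the quantities $n^{-1}I(t';\theta',z'\mid W)$ and $n^{-1}I(\theta';t',y'\mid W)$ converge to the two differences in \eqref{e:indep}. So, for large $n$, (iii) holds outside a set of values of $W$ of probability $2\eta/3$.

Theorem \ref{t:abc}, or Proposition \ref{p:sidon}, now yields
\[H(y'\mid t',W)\ge(1-\eta)\Big(\min\Big\{1,\ \tau-2\eta+\frac{\lambda-2\eta}{\alpha+\eta}\Big\}-\eta\Big)n'.\]
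By \eqref{e:dict} and \eqref{e:D}, the left side is at most $(h-D)n+o(n)\le(1-\lambda+3\eta)n'+o(n)$. Letting $n\to\infty$ and then $\eta\to0$, we get
\[1-\lambda\ge\min\{1,\tau+\lambda/\alpha\}.\]
Since $\lambda>0$, this means that $\lambda\le\frac{\alpha}{1+\alpha}(1-\tau)\le\gamma(1-\tau)$.
\end{proof}

\section{Nikod\'ym maximal estimate}\label{s:max}
For $\Sigma\subset[0,1]$, let $\Theta(\Sigma)$ be the set of unit vectors parallel to $(1,\theta)$, $\theta\in\Sigma$, with positive first coordinate. Write $p(\Sigma):=p_{\Theta(\Sigma)}$. The passage from incidences to the maximal function follows \cite[Section 3]{OR}.

\begin{prop}\label{p:max}
If $\Sigma$ and $\gamma$ are as in Theorem \ref{t:inc}, then $p(\Sigma)\le1+\gamma$.
\end{prop}

\begin{proof}
Let $p:=1+\gamma$, so that $p'=1+1/\gamma$. We may take $\delta=2^{-n}$. After a dilation, the tubes have length $\frac12$. By locality and translation invariance, it suffices to estimate the maximal function on $[\frac38,\frac58]^2$.

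For a point $q$, let $\tilde f(q)$ be the mean of $|f|$ over $B(q,10\delta)$. Then $\delta^2\sum_q\tilde f(q)^p\lesssim\|f\|_{L^p}^p$. On the $\delta$-square with lower left corner $q$, the maximal function is at most a constant times $\delta\sum_{q'}\tilde f(q')\mathbf 1_{\ell(q)}(q')$. Here $\ell(q)$ is a suitable line incident to $q$ with slope in $\Sigma_n$, and $\mathbf 1_\ell$ is the indicator of the points incident to $\ell$.

By duality, and a decomposition of the dual function into $O(n)$ dyadic levels, it is enough to prove that
\begin{equation}\label{e:dual}
\Big\|\delta\sum_{q\in G}\mathbf 1_{\ell(q)}\Big\|_{\ell^{p'}}^{p'}\lesssim_\epsilon\delta^{-\epsilon}|G|
\end{equation}
for every set $G$ of points in $[0,1)^2$.

For dyadic $M\le\delta^{-1}$, let $\LL_M$ be the set of lines $\ell$ with $M\le|\{q\in G:\ell(q)=\ell\}|<2M$. Then $|\LL_M|\le|G|/M$. The lines in a dyadic square of side $2^{-j}$ are together incident to $O(2^{-j}\delta^{-2})$ points. So $\LL_M$ is a Katz--Tao set with $\CKT\lesssim(\delta M)^{-1}$. Summing \eqref{e:inc} over dyadic $r$ gives
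\[\Big\|\sum_{\ell\in\LL_M}\mathbf 1_\ell\Big\|_{\ell^{p'}}^{p'}\lesssim_\epsilon\delta^{-\epsilon}(\delta M)^{-1/\gamma}\delta^{-1}\frac{|G|}M=\delta^{-\epsilon}(\delta M)^{-p'}|G|.\]
The triangle inequality over the $O(n)$ values of $M$ yields \eqref{e:dual}.
\end{proof}

Any $\Theta$ splits into eight pieces, each of which can be rotated to the form $\Theta(\Sigma)$ with $\Sigma\subset[0,1)$. The slope map is bi-Lipschitz on each piece, and $p_{\Theta_1\cup\Theta_2}=\max\{p_{\Theta_1},p_{\Theta_2}\}$. So Proposition \ref{p:max} proves the upper bound in \eqref{e:main}.

\subsection{Examples}
For $S\subset\mathbb N$, let $\Sigma(S):=\{\sum_{k\in S}\varepsilon_k2^{-k}:\varepsilon_k\in\{0,1\}\}$. The part of $\Sigma(S)$ near any of its points, at scale $2^{-a}$, has $2^{-b}$-covering number comparable to $2^{|S\cap(a,b]|}$. For $\alpha\in(0,1]$, let $S^\alpha:=\{k\ge1:\lfloor\alpha k\rfloor>\lfloor\alpha(k-1)\rfloor\}$, so that $|S^\alpha\cap(a,b]|$ is within $1$ of $\alpha(b-a)$.

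Fix an integer $\mu\ge5$. For $\nu\ge2$, put $K_\nu:=2^{2^\nu}$. The \emph{periods} of stage $\nu$ are the intervals
\[(j\mu K_\nu,(j+1)\mu K_\nu],\qquad\sqrt{K_\nu}\le j<K_\nu.\]
All periods are disjoint. The \emph{window} of a period of stage $\nu$ consists of its first $K_\nu$ integers. Let $S$ be the set of elements of $S^\alpha$ that lie in some window, and put $\Sigma^{\alpha,\mu}:=\Sigma(S)$.

\begin{prop}\label{p:ex}
We have $\ad\Sigma^{\alpha,\mu}=\alpha$, $\qad\Sigma^{\alpha,\mu}\le1/\mu$, and $p(\Sigma^{\alpha,\mu})\ge1+\alpha/(1+\alpha)$.
\end{prop}

\begin{proof}
The first statement holds because $S\subset S^\alpha$ and the windows are arbitrarily long. A period at position $b$ has length $o(b)$, so $|S\cap(a,b]|\le(b-a)/\mu+o(b)$. This gives the second statement.

For the third, fix a large stage $\nu$ and write
\[K:=K_\nu,\qquad P:=\mu K,\qquad J:=P-K-\lceil\alpha K\rceil,\qquad n:=KP=\mu K^2,\qquad\delta:=2^{-n}.\]
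Let $\Sigma^*$ consist of the elements of $\Sigma^{\alpha,\mu}$ whose non-zero digits all belong to stage $\nu$. Then $|\Sigma^*|=2^{\alpha K^2+o(n)}$, and each $\theta\in\Sigma^*$ has the form $\sum_{0\le j<K}d_j2^{-jP-K}$ with integers $0\le d_j<2^K$. With integer coefficients, define
\[\mathcal T:=\Big\{\sum_{0\le j<K}e_j2^{-jP-J}:0\le e_j<2^J\Big\},\qquad\mathcal Z:=\Big\{\sum_{0\le j<K}f_j2^{-jP-J-K}:0\le f_j<2^{J+K}\Big\}.\]
For $(t,\theta,z)\in\mathcal T\times\Sigma^*\times\mathcal Z$, we have
\[z+\theta t=\sum_{0\le j<2K}g_j2^{-jP-J-K}\]
with integers $0\le g_j<(K+1)2^{J+K}$. The terms with $j\ge K$ contribute $O(K\delta)$, and $(K+1)^K=2^{o(n)}$. So the $\delta$-neighbourhood $E$ of all the points $(t,z+\theta t)$ satisfies
\[\Leb(E)\le\delta^2\,2^{(2J+K)K+o(n)}=2^{-(1+2\alpha)K^2+o(n)}.\]

There are $2^{n+o(n)}$ pairs $(\theta,z)\in\Sigma^*\times\mathcal Z$, and a dyadic square of side $2^{-jP}$ contains at most $2^{(K-j)(P+1)}$ of them. Hence they form a Katz--Tao set with constant $2^{o(n)}$. To each pair attach the strip $\{(x,y):0\le x\le1,\ |y-z-\theta x|\le\delta\}$. Two strips whose parameters are at distance $d$ meet in measure $O(\delta^2/(d+\delta))$. By C\'ordoba's Cauchy--Schwarz argument, the union $G$ of the strips has $\Leb(G)\ge2^{-o(n)}$.

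The set $\mathcal T$ is $\delta$-separated, so the $\delta$-tube centred at any point of $\frac14G$, in the direction of the corresponding strip, meets $\frac14E$ in measure $\gtrsim\delta^2|\mathcal T|$. Thus
\[\N_{\Theta(\Sigma^*);\delta}\mathbf 1_{\frac14E}\gtrsim\delta|\mathcal T|=2^{-(1+\alpha)K^2+o(n)}\qquad\text{on }\tfrac14G.\]
It follows that
\[\|\N_{\Theta(\Sigma^*);\delta}\|_{L^p\to L^p}^p\ge2^{(1+2\alpha-p(1+\alpha))n/\mu-o(n)}.\]
This is a positive power of $\delta^{-1}$ whenever $p<1+\alpha/(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{t:main}]
The set $\Sigma(S^s)$ has both dimensions equal to $s$, so its critical exponent is $1+s$ by \eqref{e:main}. The set $\Sigma(S^\alpha\cap\bigcup_j(2^j,2^j+j])$ has quasi-Assouad dimension $0$ and Assouad dimension $\alpha$, so its critical exponent is $1$. The union of these two sets realises the value $1+s$.

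Any other value in \eqref{e:main} has the form $1+\beta/(1+\beta)>1+s$ with $\beta\le\alpha$. Add the set $\Sigma^{\beta,\mu}$, with $\mu\ge1/s$, to the union. This changes neither dimension. By Propositions \ref{p:max} and \ref{p:ex}, the critical exponent becomes $1+\beta/(1+\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bilip}]
Let $\Sigma:=\Sigma^{1,5}$. By Propositions \ref{p:max} and \ref{p:ex}, $p(\Sigma)=\frac32$. List the windows as $(u_w,u_w+k_w]$, $w\ge1$, so that $u_{w+1}\ge u_w+5k_w$. Each $\theta\in\Sigma$ can be written uniquely as $\sum_wd_w2^{-u_w-k_w}$ with integers $0\le d_w<2^{k_w}$. Define
\[\Phi(\theta):=\sum_w\big(d_w2^{-u_w-k_w}+d_w^2\,2^{-u_w-4k_w}\big).\]
If $\theta$ and $\theta'$ first differ in window $w$, then both $\theta-\theta'$ and $\Phi(\theta)-\Phi(\theta')$ equal
\[(d_w-d_w')2^{-u_w-k_w}+O(2^{-u_w-2k_w}).\]
So $\Phi$ is bi-Lipschitz, and $\qad\Phi(\Sigma)\le\frac15$.

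We check that $\Phi(\Sigma)$ is almost Sidon. Suppose that $\Phi(\theta)_m+\Phi(\theta')_m$ is given. If $m$ lies in a period, fix the two digits $d_w,d_w'$ of that period; there are $2^{o(m)}$ choices. In each earlier period, the numbers $d_w+d_w'$ and $d_w^2+(d_w')^2$ occupy separate blocks of binary digits of the sum, and they determine the unordered pair $\{d_w,d_w'\}$. There are $o(m)$ such periods, so there are $2^{o(m)}$ possibilities in all.

Proposition \ref{p:max}, with $\alpha=\frac12$ and $\gamma=\frac13$, now gives $p(\Phi(\Sigma))\le\frac43$.
\end{proof}

\section{Application to Bochner--Riesz}\label{s:BR}
Fix $m\ge2$. A \emph{pattern} is a family of at least two disjoint closed subintervals of $[-\frac12,\frac12]$, of equal length, which covers $\pm\frac12$. Its \emph{overlap} is the maximum, over $y\in\R$, of the number of $m$-tuples of its intervals with $y\in I_1+\dots+I_m$.

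A sequence of patterns $\mathcal J_k$ defines a Cantor set $C$: at step $k$, every interval is replaced by a rescaled copy of $\mathcal J_k$. Let $C_{\mathrm{mid}}$ be the set of midpoints of the gaps of $C$. Let $\Omega(C)$ be the interior of the convex hull of $\{(x,x^2):x\in C\}$, translated so as to contain the origin. We use two facts from \cite[Section 4]{OR}. The first is due to Roy, and the second rests on a theorem of Cladek.

\begin{itemize}
\item[(B1)] There is $g=g(m)$ such that, for all large $N$, some pattern consists of $N$ intervals of length $N^{-m}$ and has overlap at most $g$.
\item[(B2)] Suppose that $\mathcal J_k$ consists of $n_k$ intervals of length $c_k\to0$, that $\log c_k/\log(c_1\cdots c_k)\to0$, and that the overlaps are bounded. Then
\[\kappa_{\Omega(C)}=\frac12\limsup_{k\to\infty}\frac{\log(n_1\cdots n_k)}{-\log(c_1\cdots c_k)}.\]
If moreover the directions with slopes in $2(C\cup C_{\mathrm{mid}})\cup\{0\}$ have critical exponent less than $m/(m-1)$, then $p_{\Omega(C)}\ge2m$.
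\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:BR}]
Write $\kappa=(1-\epsilon)/(2m)$. Take a pattern from (B1) with $N^{\epsilon/2}\ge g$, and let $C^*$ be the self-similar set that it generates. Then $\ad C^*=1/m$. The $N^l$ intervals of generation $l$ form a pattern, whose overlap is at most $g^l\le N^{l\epsilon/2}$ by induction on $l$.

Choose $\lfloor N^{l(1-\epsilon)}\rfloor$ of these intervals uniformly at random. For a given $y$, at most $mN^{l\epsilon/2}$ intervals occur in tuples with $y\in I_1+\dots+I_m$. The probability that $M$ or more of them are chosen is at most $(mN^{-l\epsilon/2})^M$. To bound the overlap, it suffices to test the at most $N^{lm}$ left endpoints of the sums $I_1+\dots+I_m$. So, for $M:=\lceil4m/\epsilon\rceil$ and all large $l$, some choice contains fewer than $M$ relevant intervals for every such $y$. After adding the two extreme intervals, we obtain a pattern with overlap at most $(M+2)^m$.

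Let $\mathcal J_k$ be this pattern for $l=k+l_0$, with $l_0$ large. Then $C\subset C^*$, and (B2) gives $\kappa_{\Omega(C)}=\kappa$.

We also have $\ad(C\cup C_{\mathrm{mid}})\le1/m$. Indeed, the midpoints of gaps of length at most $r$ lie within $r$ of $C$. Of the longer gaps whose midpoints lie in a given interval, all but one have their left endpoints in that interval, and these endpoints are $r$-separated points of $C$.

By Theorem \ref{t:main}, the directions in (B2) have critical exponent at most $1+1/m<m/(m-1)$. Hence $p_{\Omega(C)}\ge2m$.
\end{proof}

\end{document}
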